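\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem*{remark*}{Remark}
\newcommand{\tD}{\widetilde{\mathscr D}}
\newcommand{\tO}{\widetilde{\mathscr O}}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\td}{\widetilde\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bV}{\mathbf V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
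\newcommand{\CC}{\mathbb C}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}^F}
\newcommand{\RHom}{\mathbf R\mathcal Hom}
\title[Logarithmic comparison on toroidal pairs]{Logarithmic comparison for arbitrary mixed Hodge modules on toroidal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
In this paper we determine the pairs $(X,D)$ on which the filtered logarithmic comparison theorem holds for mixed Hodge modules. On these pairs we show that the log-$\mathscr D$-modules which realize it commute with duality and with all proper direct images. Wei \cite{Wei} proved such theorems for a normal crossing divisor on a smooth variety, under two restrictions: the mixed Hodge module must be V-compatible along the divisor, and the boundary on the target of a direct image must be smooth. We remove both restrictions, allow toroidal singularities, and prove that the comparison fails on every other pair.

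We keep the notation of \cite{Wei}. Varieties and mixed Hodge modules are complex algebraic, and $\mathscr D$-modules are right modules unless we say otherwise. A tilde denotes the Rees construction, with variable $z$ of degree $1$. A mixed Hodge module is denoted by its graded $\tD$-module $\cM=\bigoplus_p F_pM\,z^p$. The symbol $\star$ stands for either $*$ or $!$.

A \emph{pair} $(X,D)$ is a normal variety $X$, of dimension $d$, with a reduced divisor $D$ whose complement $U$ is smooth. We write $j:U\to X$ for the inclusion and $j_*$ for the direct image of sheaves. The pair is \emph{toroidal} if it is \'etale locally a toric variety with its toric boundary. For smooth $X$ this means that $D$ has normal crossings. A \emph{resolution} of a pair is a proper birational morphism $\pi:X'\to X$ which is an isomorphism over $U$, with $X'$ smooth and $D'=X'\setminus U$ a normal crossing divisor. A toroidal pair has a \emph{toroidal resolution}, that is, one with $\pi^*\Omega^1_X(\log D)=\Omega^1_{X'}(\log D')$ \cite{KKMS,Niz}.

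Let $\cM$ be a mixed Hodge module on $U$. For smooth $X$, let $\cM[*D]$ and $\cM[!D]$ be Saito's two extensions of $\cM$. When $D=D_1+\dots+D_n$ has simple normal crossings, the modules used in \cite{Wei} are the intersections of Kashiwara--Malgrange filtrations
$$\bV_*(\cM)=\bigcap_i V^{D_i}_0\bigl(\cM[*D]\bigr),\qquad \bV_!(\cM)=\bigcap_i V^{D_i}_{<0}\bigl(\cM[!D]\bigr).$$
Both embed in $j_*\cM$ (Lemma \ref{L:embed}). In general they are too large for the comparison theorem, and we cut them down by means of unipotent twists. For invertible functions $g=(g_1,\dots,g_r)$ on $U$ and $k\ge1$, put
$$\cE_k(g)=\tO_X[s_1,\dots,s_r]\,g^s/(s_1^k,\dots,s_r^k),\qquad (\xi z)\cdot g^s=\sum_a s_a\frac{\xi(g_a)}{g_a}\,g^s ,$$
where $\deg s_a=1$ and $\xi$ is a logarithmic vector field. This is a left $\tD_{(X,D)}$-module, and on $U$ it is an admissible variation of mixed Hodge structure.

\begin{definition}\label{D:main}
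If $X$ is smooth and $D$ has normal crossings, $\cM[\star\log D]$ is the sheaf of sections $m$ of $j_*\cM$ such that
$$m\otimes g^s\in\bV_\star\bigl(\cM\otimes\cE_k(g)\bigr)$$
on every \'etale open set where $D$ has simple normal crossings, for all $g$ defined there and all $k$. For a general toroidal pair we choose a toroidal resolution and set $\cM[\star\log D]=\pi_*\bigl(\cM[\star\log D']\bigr)$.
\end{definition}

This agrees with the definition in \cite{Wei} whenever the latter applies (Proposition \ref{P:wei}).

On an arbitrary pair, we define $\Sp_X(\cM[\star D])$ to be $\bR\pi_*\Sp_{X'}(\cM[\star D'])$ for a resolution $\pi$. By Saito's direct image theorem this is independent of $\pi$. It is the filtered de Rham complex of the $\star$-extension of $\cM$, and it has its usual meaning when $X$ is smooth.

\begin{definition}
A \emph{lattice} of $\cM$ is a graded $\tO_X$-submodule $\cL\subset j_*\cM$, with $\cL|_U=\cM$, which is stable under $\xi z$ for all logarithmic vector fields $\xi$. It \emph{satisfies the $\star$-comparison} if there is an isomorphism
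$$\Sp_{(X,D)}(\cL)\simeq\Sp_X\bigl(\cM[\star D]\bigr)$$
in the derived category of graded $\CC_X[z]$-modules which is the identity on $U$.
\end{definition}

\begin{theorem}\label{T:main}
For a pair $(X,D)$, the following are equivalent.
\begin{itemize}
\item[(a)] $(X,D)$ is toroidal.
\item[(b)] Every mixed Hodge module on $U$ has a lattice satisfying the $*$-comparison.
\item[(c)] Every mixed Hodge module on $U$ has a lattice satisfying the $!$-comparison.
\item[(d)] The constant Hodge module $\tw_U$ has a lattice satisfying the $*$-comparison.
\end{itemize}
When they hold, for every $\cM$ there are canonical isomorphisms
$$\Sp_{(X,D)}\bigl(\cM[\star\log D]\bigr)\simeq\Sp_X\bigl(\cM[\star D]\bigr).$$
\end{theorem}

On a smooth variety, the filtered comparison therefore characterizes normal crossing divisors. The unfiltered comparison with constant coefficients holds for many other divisors \cite{CNM}. For admissible variations and normal crossing $D$, the last assertion is due to Deligne \cite{Del} and Saito \cite[Proposition 3.11]{Sa90}. The general case rests on the next theorem.

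\begin{theorem}\label{T:comp}
Let $(X,D)$ be toroidal. Then $\cM[\star\log D]$ is a lattice which is coherent over $\tD_{(X,D)}$ and independent of the toroidal resolution $\pi$. It is an exact functor of $\cM$, its graded module has no nonzero section supported on $D$, and $R^i\pi_*\bigl(\cM[\star\log D']\bigr)=0$ for $i>0$. If $X$ is smooth and $D_S$ is a union of components of $D$, possibly empty, then
$$\cM[\star\log D]\Lot_{\tD_{(X,D)}}\tD_{(X,D_S)}\simeq\bigl(\cM[\star D]|_{X\setminus D_S}\bigr)[\star\log D_S].$$
\end{theorem}

A morphism of pairs $f:(X,D^X)\to(Y,D^Y)$ is a morphism with $f^{-1}D^Y\subset D^X$. Let $f^\circ:X\setminus D^X\to Y\setminus D^Y$ be its restriction, and let $f^\circ_*$, $f^\circ_!$ be the direct images of mixed Hodge modules.

\begin{theorem}\label{T:push}
Let $f:(X,D^X)\to(Y,D^Y)$ be any proper morphism of toroidal pairs, and $\cM$ any mixed Hodge module on $X\setminus D^X$. Then restriction to $Y\setminus D^Y$ induces isomorphisms
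$$\cH^if_\#\bigl(\cM[\star\log D^X]\bigr)\simeq\bigl(\cH^if^\circ_\star\cM\bigr)[\star\log D^Y].$$
Hence the complex $f_\#\bigl(\cM[\star\log D^X]\bigr)$ is strict.
\end{theorem}

For example, suppose that $Y$ is smooth and $\cH^if^\circ_\star\cM$ is an admissible variation. Then the left side is a Deligne extension, written as a right module, although $f$ need not be log smooth. In \cite[\S6]{Wei} this is obtained, for singular $D^Y$, only after taking a double dual.

\begin{theorem}\label{T:dual}
Let $(X,D)$ be toroidal, let $\cM$ be any mixed Hodge module on $U$, and let $\cM'$ be its dual. Then
$$\bD_{(X,D)}\bigl(\cM[*\log D]\bigr)\simeq\cM'[!\log D],\qquad \bD_{(X,D)}\bigl(\cM[!\log D]\bigr)\simeq\cM'[*\log D].$$
Moreover $\Gr\cM[\star\log D]$ is a Cohen--Macaulay sheaf on the log-cotangent bundle, and its support is the closure of the characteristic variety of $\cM$.
\end{theorem}

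The singular case has consequences for smooth varieties too. The following extension of Demazure's vanishing theorem comes from applying Theorem \ref{T:comp} to a cone.

\begin{coro}\label{C:toric}
Let $X$ be a complete toric variety with boundary $D$, let $A$ be a nef line bundle, and let $\cM$ be a mixed Hodge module on the torus. Then
$$H^i\bigl(X,\cM[*\log D]_p\otimes A\bigr)=0\quad\text{for all $i>0$ and all $p$.}$$
\end{coro}

Apart from \cite{Wei}, the closest work is that of Davis and Yang \cite{DY26}. They construct a multivariate $V$-filtration for holonomic modules along a simple normal crossing divisor and identify it with Sabbah's \cite{Sab}. For holonomic modules they prove its compatibility with proper maps $X\times Z\to Y\times Z$, the divisor coming from $Z$, and a duality theorem over $\mathscr D_X[s]$ for graph embeddings. For mixed Hodge modules they describe the filtration on a graph embedding through unipotent twists, and show that its graded module is free over $\CC[s]$. The use of these twists goes back to Beilinson \cite{Bei}, and in the filtered setting to Davis--Vilonen \cite{DV} and Davis--Yang \cite{DY25}.

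The module $\Lambda$ in Section \ref{S:comp} is taken from these papers. The local simple normal crossing case of the comparison should be regarded as a form of the results of \cite{DY26}, descended from the graph embedding to $X$. We prove it directly from Saito's one-variable formulas, so none of those results is assumed. What we add is the extension to toroidal pairs, the filtered Theorems \ref{T:push} and \ref{T:dual} in full generality, and the converse in Theorem \ref{T:main}. The converse uses a theorem of Bergner \cite{Ber}. For duality of unfiltered modules on log smooth varieties see \cite{KT}. For normal crossing $D$, the description of the support in Theorem \ref{T:dual} is Ginsburg's; see \cite{WZ}.

Sections \ref{S:prelim} and \ref{S:KM} collect the tools. Section \ref{S:comp} proves the comparison for normal crossing divisors, together with a criterion for recognizing $\cM[\star\log D]$. We apply the criterion to direct images and duality in Sections \ref{S:push} and \ref{S:dual}, where we also pass to toroidal pairs. The converse is proved in Section \ref{S:converse}.

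\section{Preliminaries}\label{S:prelim}
All modules are graded, and ``degree'' refers to this grading unless we say ``cohomological degree''. An unadorned $\otimes$ is over $\tO$ or $\mathscr O$. For a pair $(X,D)$, let $\cT_{(X,D)}$ be the reflexive sheaf of derivations preserving the ideal of $D$. Put $\widetilde\xi=\xi z$ and $\tT_{(X,D)}=z\cT_{(X,D)}[z]$. The Spencer complex $\Sp_{(X,D)}(\cL)$ has $\cL\otimes\wedge^q\tT_{(X,D)}$ in cohomological degree $-q$, with the usual differential \cite[\S2]{Wei}. Its part of degree $p$ is
\begin{equation}\label{E:Sp}
\cdots\to\cL_{p-2}\otimes\wedge^2\cT_{(X,D)}\to\cL_{p-1}\otimes\cT_{(X,D)}\to\cL_p .
\end{equation}

Suppose that $(X,D)$ is toroidal. Then $X$ has rational singularities, and we write $\omega_X$ for its dualizing sheaf. The sheaf $\Omega^1_X(\log D)=\cT_{(X,D)}^\vee$ is locally free, and morphisms of toroidal pairs pull logarithmic forms back to logarithmic forms. The ring $\tD_{(X,D)}\subset j_*\tD_U$ is generated by $\tO_X$ and $\tT_{(X,D)}$. Modulo $z$ it is $\operatorname{Sym}\cT_{(X,D)}$, whose spectrum is the log-cotangent bundle $T^*_{(X,D)}$. As in \cite{Wei}, we set
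\begin{align*}
f_\#K&=\bR f_*\bigl(K\Lot_{\tD_{(X,D^X)}}f^*\tD_{(Y,D^Y)}\bigr),\\
\bD_{(X,D)}K&=\RHom_{\tD_{(X,D)}}\bigl(K,\tw_X[d]\otimes\tD_{(X,D)}\bigr).
\end{align*}
For empty boundaries these are the usual functors $f_+$ and $\bD_X$. The Spencer resolution of the transfer module expresses $f_\#K$ as $\bR f_*$ of a finite complex with terms $K\otimes\wedge^q\tT_{(X,D^X)}\otimes f^*\tD_{(Y,D^Y)}$. So for coherent $K$ the complex $f_\#K$ is bounded, vanishes in sufficiently negative degrees, and commutes with \'etale base change on $Y$.

Let $f$ and $h$ be proper and let $K$ have bounded coherent cohomology. Let $\cE$ be a left module on the relevant pair which is locally free of finite rank over $\tO$. We have the standard identities
\begin{gather}
(h\circ f)_\#K\simeq h_\#f_\#K,\qquad \Sp_{(Y,D^Y)}(f_\#K)\simeq\bR f_*\Sp_{(X,D^X)}(K),\label{E:compose}\\
(f_\#K)\otimes\cE\simeq f_\#(K\otimes f^*\cE),\qquad(\bD_{(X,D)}K)\otimes\cE\simeq\bD_{(X,D)}(K\otimes\cE^\vee).\label{E:proj}
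\end{gather}
Their proofs are the same as for $\mathscr D$-modules, because $\cT_{(X,D)}$ is locally free. One uses the projection formula and, for \eqref{E:proj}, the bimodule isomorphism $\tD_{(X,D)}\otimes\cE\simeq\cE\otimes\tD_{(X,D)}$ given by $P\otimes e\mapsto P(e\otimes1)$.

If $X$ is smooth, $-\Lot_{\tD_{(X,D)}}\tD_X$ is the direct image under $(X,D)\to(X,0)$, and
\begin{equation}\label{E:dualind}
(\bD_{(X,D)}K)\Lot_{\tD_{(X,D)}}\tD_X\simeq\bD_X\bigl(K\Lot_{\tD_{(X,D)}}\tD_X\bigr).
\end{equation}
Indeed $K$ then has finite free resolutions locally, so both sides are isomorphic to $\RHom_{\tD_{(X,D)}}(K,\tw_X[d]\otimes\tD_X)$.

\section{Kashiwara--Malgrange filtration and unipotent twists}\label{S:KM}
In this section all varieties are smooth. We use the following facts from Saito's theory.

\begin{itemize}
\item[(S1)] Morphisms of mixed Hodge modules are strict. The functor $\cM\mapsto\cM[\star D]$ is exact, and $\cM[\star D]$ is the unique extension of $\cM$ as a mixed Hodge module whose $\mathscr D$-module is the $\star$-extension of $M$ \cite[2.11, \S4]{Sa90}.

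\item[(S2)] Let $H\subset X$ be a smooth divisor and $\cN$ a mixed Hodge module on $X\setminus H$. Put $V^H_*\cN=V_0^H(\cN[*H])$ and $V^H_!\cN=V^H_{<0}(\cN[!H])$. These are the Rees modules of $V^H_0$ and $V^H_{<0}$ of the localization $N[*H]$, where a section lies in $F_p$ if and only if its restriction to $X\setminus H$ does. The natural map
$$V^H_\star\cN\otimes_{\tD_{(X,H)}}\tD_X\to\cN[\star H]$$
is an isomorphism. See \cite[3.2]{Sa88}, \cite[2.8]{Sa90} and \cite{SS}; the last assertion is also part of \cite[Theorem 2]{Wei} for a smooth divisor.

\item[(S3)] For a proper morphism $f$, the complex $f_+\cN$ is strict, and its cohomology modules underlie the direct images of $\cN$ as a mixed Hodge module. This is \cite[Theorem 2.14]{Sa90} for projective $f$. The construction of direct images in \cite[4.3]{Sa90} reduces proper algebraic morphisms to that case.

\item[(S4)] The complex $\bD_X\cN$ is concentrated in cohomological degree $0$ and underlies the dual mixed Hodge module \cite[2.6]{Sa90}.

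\item[(S5)] The tensor product of a mixed Hodge module with an admissible variation is a mixed Hodge module \cite[2.25, 3.27, 3.28]{Sa90}.
\end{itemize}

By the uniqueness in (S1), the $\star$-extension can be formed one component at a time. For the same reason it commutes with \'etale pullback and with tensoring by an admissible variation on $X$, and
\begin{equation}\label{E:saito}
\cH^if_+\bigl(\cM[\star D^X]\bigr)=\bigl(\cH^if^\circ_\star\cM\bigr)[\star D^Y],\qquad \bD_X\bigl(\cM[*D]\bigr)=\cM'[!D].
\end{equation}
The second formula also holds with $*$ and $!$ exchanged.

For simple normal crossing $D$, iterating (S2) gives two more facts. If $\cM$ vanishes in degrees $<p_0$, then so does $\cM[\star D]$. Also, an isomorphism between the $\tD_U$-modules of two mixed Hodge modules extends to their $\star$-extensions, whether or not it respects the remaining structure.

The variation $\cE_k(g)|_U$ is the tensor product of the pullbacks, by the $g_a$, of the $(k-1)$-st symmetric power of the Kummer variation on $\CC^*$. Each $s_a$ acts on it by a morphism, up to a Tate twist. The powers of the ideal $(s_1,\dots,s_r)$ give its weight filtration, whose graded pieces are sums of Tate twists of the trivial variation.

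\begin{lemma}\label{L:embed}
Let $D$ have simple normal crossings. Then $\bV_\star(\cM)\to j_*\cM$ is injective. A section $mz^p$ of $j_*\cM$ lies in the image if and only if $m$ lies in the image of the corresponding unfiltered module $\bV_\star(M)$.
\end{lemma}
\begin{proof}
Apply (S2) to $H=D_1$ and $\cN=\cM[\star D]|_{X\setminus D_1}$. A section of $\bV_\star(M)$ vanishes, or lies in $F_p$, as soon as its restriction to $X\setminus D_1$ does. Now use induction on the number of components.
\end{proof}

The conditions in Definition \ref{D:main} therefore involve only the underlying $\mathscr D$-modules. In particular $\cM[\star\log D]$ is functorial in $\cM$, and $\Gr\cM[\star\log D]$ embeds in $j_*\Gr\cM$.

A \emph{chart} is an affine \'etale open set with \'etale coordinates $x_1,\dots,x_d$ in which $D=\{x_1\cdots x_n=0\}$. On a chart we put $x=(x_1,\dots,x_n)$ and $D_i=\{x_i=0\}$.

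\begin{lemma}\label{L:test}
On a chart, it suffices to impose the condition of Definition \ref{D:main} for $g=x$ and all $k$.
\end{lemma}
\begin{proof}
Suppose that $m$ satisfies the condition for $x$. We may forget the Hodge filtrations, and we write $E_k$ for the connection underlying $\cE_k$. Let $g$ be given on an \'etale open set, and call its exponents $\sigma_1,\dots,\sigma_r$. Near a given point, $g_a=u_a\prod_ix_i^{c_{ai}}$ with $u_a$ a unit. On an analytic neighborhood put $v=\exp(-\sum_a\sigma_a\log u_a)$, a unit of $\mathscr O^{\mathrm{an}}[\sigma]/(\sigma_1^k,\dots,\sigma_r^k)$. For $l\ge rk$ there is a morphism of analytic logarithmic connections
$$E_l(x)\to E_k(g),\qquad x^s\mapsto v\,g^\sigma,\qquad s_i\mapsto\sum_ac_{ai}\sigma_a .$$
Localization, duality and Kashiwara--Malgrange filtrations commute with analytification, and they are functorial for morphisms of analytic holonomic modules. Hence $m\otimes v\,g^\sigma$ lies in $\bV_\star(M\otimes E_k(g))^{\mathrm{an}}$. This sheaf is a module over $\mathscr O^{\mathrm{an}}[\sigma]$, so it contains $m\otimes g^\sigma$. Faithful flatness of analytification finishes the proof.
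\end{proof}

\section{Comparison theorem}\label{S:comp}
In this section $X$ is smooth and $D$ has normal crossings. We abbreviate $R=\tD_{(X,D)}$.

We first work on a chart. Let $B=\tD_X[s_1,\dots,s_n]$ and let $\phi:R\to B$ be the ring homomorphism $P\mapsto x^{-s}Px^s$. It sends $x_i\td_i$ to $x_i\td_i+s_i$ for $i\le n$, and it fixes $\tO_X$ and the other $\td_i$. Reducing modulo $z$, we see that $B$ is free as a left $R$-module through $\phi$, with basis $\td^\nu=\td_1^{\nu_1}\cdots\td_n^{\nu_n}$, $\nu\in\mathbb N^n$. So the functor
$$\Phi(K)=K\otimes_{R,\phi}B=\bigoplus_\nu (Kx^s)\,\td^\nu$$
is exact. Here $mx^s$ stands for $m\otimes1$.

The subring $R[s]$ is also free over $\phi(R)$, with basis the monomials in $s$. The tensor product $K\otimes\cE_k(x)$ is $K\otimes_{R,\phi}R[s]/(s_1^k,\dots,s_n^k)$. For any bounded complex $K$ we therefore have
\begin{equation}\label{E:Phi}
\bigl(K\otimes\cE_k(x)\bigr)\Lot_R\tD_X\simeq\Phi(K)\Lot_{\CC[s]}\CC[s]/(s_1^k,\dots,s_n^k).
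\end{equation}
On $U$ we have $B=R[s]$, so that $\Phi(\cM)=\cM[s]x^s$. Put
$$\cP=(j_*\cM)[s]x^s=\bigoplus_\nu(j_*\cM\,x^s)\,\td^\nu=\Phi(j_*\cM).$$
Write $\cM^{(k)}=\cM\otimes\cE_k(x)$, and choose $p_0$ such that $\cM$ vanishes in degrees $<p_0$. For $p<p_0+k$ we have $j_*\cM^{(k)}_p=\cP_p$.

\begin{prop}\label{P:key}
On a chart, $\cL=\cM[\star\log D]$ is an $R$-submodule of $j_*\cM$. For $p<p_0+k$, restriction to $U$ identifies $\cM^{(k)}[\star D]_p$ with $\Phi(\cL)_p\subset\cP_p$.
\end{prop}
\begin{proof}
Fix $i\le n$ and $k$, and let $x'$ be the tuple $x$ with $x_i$ omitted. Let $\cN$ be the $\star$-extension of $\cM\otimes\cE_k(x')$ to $X\setminus D_i$, and put $\cW=V_\star^{D_i}\cN$. Since $\cE_k(x_i)$ is a variation on $X\setminus D_i$, we have $\cM^{(k)}[\star D]=(\cN\otimes\cE_k(x_i))[\star D_i]$. As $s_i$ is nilpotent, the Kashiwara--Malgrange filtration of $N[*D_i]\otimes E_k(x_i)$ is $V_\bullet(N[*D_i])\otimes E_k(x_i)$. By (S2),
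\begin{equation}\label{E:W}
V^{D_i}_\star\bigl(\cN\otimes\cE_k(x_i)\bigr)=\cW\otimes\cE_k(x_i).
\end{equation}
Now apply (S2) again, together with \eqref{E:Phi} for the single divisor $D_i$. It shows that $\cM^{(k)}[\star D]$ is the cokernel of $s_i^k$ on $\bigoplus_{a\ge0}(\cW x_i^{s_i})\td_i^a$. Since $\cW$ vanishes in degrees $<p_0$,
\begin{equation}\label{E:onevar}
\cM^{(k)}[\star D]_p=\bigoplus_{a\ge0}(\cW_{p-a}x_i^{s_i})\,\td_i^a\qquad(p<p_0+k).
\end{equation}

Multiplication by $x_i$ is injective on $\cW$. By looking at the highest power of $\td_i$, we see that it is injective on \eqref{E:onevar}. This holds for every $i$, so $\cM^{(k)}[\star D]_p$ embeds in $\cP_p$. The image $\Lambda_p$ does not depend on $k>p-p_0$, because $\cM^{(k+1)}[\star D]\to\cM^{(k)}[\star D]$ is surjective by (S1). Thus $\Lambda=\bigoplus_p\Lambda_p$ is a $B$-submodule of $\cP$.

Let $\cP^{(i)}\subset\cP$ consist of the sections whose coefficient of $x^s$ does not involve $s_i$. It is the sum of the summands with $\nu_i=0$, and $\cP=\bigoplus_a\cP^{(i)}\td_i^a$. For $q<p_0+k$ the sheaf $\cW_qx_i^{s_i}$ maps into $\cP^{(i)}$. So \eqref{E:onevar} gives
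\begin{equation}\label{E:coeff}
\cW_qx_i^{s_i}=\Lambda_q\cap\cP^{(i)}\quad(q<p_0+k),\qquad\Lambda=\bigoplus_a\bigl(\Lambda\cap\cP^{(i)}\bigr)\td_i^a .
\end{equation}
Hence, when a section of $\Lambda$ is expanded in powers of $\td_i$, all its coefficients lie in $\Lambda$. Doing this for $i=1,\dots,n$ in turn, we get
$$\Lambda=\bigoplus_\nu(\cL'x^s)\,\td^\nu,\qquad\text{where }\cL'=\{m\in j_*\cM: mx^s\in\Lambda\}.$$
Since $(mP)x^s=(mx^s)\phi(P)$, the sheaf $\cL'$ is an $R$-module, and $\Lambda=\Phi(\cL')$.

It remains to show that $\cL'=\cL$. If $m\in\cL_p$, then $mx^s$ extends to a section of $\cM^{(k)}[\star D]_p$ for every $k$, so $m\in\cL'$. Conversely, let $m\in\cL'_p$ and $k>p-p_0$. By \eqref{E:coeff} and \eqref{E:W}, the section $mx^s$ of $\cM^{(k)}[\star D]$ lies in $V^{D_i}_0$ (for $\star=*$) or $V^{D_i}_{<0}$ (for $\star={!}$), for every $i$. So it lies in $\bV_\star(\cM^{(k)})$. Projection gives the same for smaller $k$, and $m\in\cL$ by Lemma \ref{L:test}.
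\end{proof}

\begin{prop}\label{P:nc}
For any normal crossing divisor $D$, the sheaf $\cL=\cM[\star\log D]$ is a lattice, coherent over $R$, and an exact functor of $\cM$. There is a canonical isomorphism $\cL\Lot_R\tD_X\simeq\cM[\star D]$. Consequently $\Sp_{(X,D)}(\cL)\simeq\Sp_X(\cM[\star D])$.
\end{prop}
\begin{proof}
On a chart, $\cL_p=\Lambda_p\cap j_*\cM_p$ is coherent and commutes with \'etale pullback. The inclusions $\cL\subset\bV_\star(\cM)\subset\cM[\star D]$ do not depend on the coordinates, so they descend to $X$ and define the map in question. We may thus work on a chart. There $\Lambda_p$ is an exact functor of $\cM$ by (S1), and $\cL_p$ is a functorial direct summand of it.

The Koszul complex of $s_1,\dots,s_n$ on $\cM^{(k)}$ is a complex of mixed Hodge modules. Its $q$-th homology is
$$\cM\otimes_\CC\operatorname{Tor}_q^{\CC[s]}\bigl(\CC[s]/(s_1^k,\dots,s_n^k),\CC\bigr).$$
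This is $\cM$ for $q=0$, and it vanishes in degrees $<p_0+k$ for $q>0$. Apply the exact functor $[\star D]$, which preserves this bound, and let $k$ grow. We find that the Koszul complex of $\Lambda=\Phi(\cL)$ is a resolution of $\cM[\star D]$. By \eqref{E:Phi} with $k=1$, this says that $\cL\Lot_R\tD_X\simeq\cM[\star D]$. The statement about Spencer complexes follows from \eqref{E:compose}.

Finally, $\Lambda/(s)\Lambda=\cM[\star D]$ is finitely generated, so $\Lambda$ is finitely generated over $B$ by the graded Nakayama lemma. The coefficients of the $\td^\nu$ in a finite set of generators of $\Lambda$ generate $\cL$ over $R$.
\end{proof}

\begin{lemma}\label{L:twist}
For invertible functions $g$ on $U$,
$$\cM[\star\log D]\otimes\cE_k(g)=\bigl(\cM\otimes\cE_k(g)\bigr)[\star\log D].$$
\end{lemma}
\begin{proof}
For any tuple $h$, the module $\cE_k(g)\otimes\cE_l(h)$ is a quotient of $\cE_{k+l}(g,h)$. So the right side contains $m\otimes g^s$ for every $m\in\cM[\star\log D]$. It is stable under the $s_a$, so it contains the left side. Filter $\cE_k(g)$ by the powers of the ideal $(s)$. By functoriality the inclusion respects the induced filtrations. By exactness it is the identity on the graded pieces, which are sums of shifted copies of $\cM[\star\log D]$.
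\end{proof}

The next criterion shows that $\cM[\star\log D]$ is the only lattice for which the isomorphism of Proposition \ref{P:nc} survives all unipotent twists. It also applies to complexes, and it assumes nothing about their torsion or strictness along $D$.

\begin{prop}\label{P:recog}
On a chart, let $K$ be a bounded complex of $R$-modules whose cohomology vanishes in degrees $<p_0$. Fix $i$, and suppose that $\cN=\cH^iK|_U$ underlies a mixed Hodge module. Suppose also that for every $k$ there is a mixed Hodge module $\cQ_k$ on $U$ with
$$\cH^i\Bigl(\bigl(K\otimes\cE_k(x)\bigr)\Lot_R\tD_X\Bigr)\simeq\cQ_k[\star D]$$
as $\tD_X$-modules. Then $\cH^iK\to j_*\cN$ is injective, with image $\cN[\star\log D]$.
\end{prop}
\begin{proof}
Restriction to $U$ gives an isomorphism of $\tD_U$-modules $\cN^{(k)}\simeq\cQ_k$, and it extends to the $\star$-extensions. So we may assume that $\cQ_k=\cN^{(k)}$ and that the given isomorphism is the identity on $U$.

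Let $p<p_0+k$. The Koszul complex of the $s_a^k$ shows that the right side of \eqref{E:Phi} is quasi-isomorphic to $\Phi(K)$ in degree $p$. Therefore $\Phi(\cH^iK)_p\simeq\cN^{(k)}[\star D]_p$, compatibly with restriction to $U$. By Proposition \ref{P:key}, the map $\Phi(\cH^iK)\to\Phi(j_*\cN)$ is injective with image $\Phi(\cN[\star\log D])$. Now take the summand $\nu=0$.
\end{proof}

\begin{prop}\label{P:wei}
Let $D$ have simple normal crossings. The natural map
$$\Sp_{(X,D)}\bigl(\bV_\star(\cM)\bigr)\to\Sp_X\bigl(\cM[\star D]\bigr)$$
is a quasi-isomorphism if and only if $\bV_\star(\cM)=\cM[\star\log D]$. In particular this equality holds under the V-compatibility hypothesis of \cite[Theorem 1]{Wei}.
\end{prop}
\begin{proof}
By Proposition \ref{P:nc}, the map is a quasi-isomorphism exactly when the Spencer complex of $\bV_\star(\cM)/\cM[\star\log D]$ is acyclic. If this quotient is nonzero, then by \eqref{E:Sp} its piece of lowest degree survives in cohomology.
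\end{proof}

\begin{remark*}
Equality can fail, so the definition in \cite{Wei} does have to be changed. We use the diagonal, which serves a similar purpose in \cite{DY26}. Let $X=\mathbb A^2$ and $D=\{x_1x_2=0\}$. Let $M$ be the direct image of $\omega_{\CC^*}$ under $t\mapsto(t,t)$, and put $e=dt/t$. Under scaling, the sections of $M[*D]$ of weight $-a$ form the free $\CC[x_2\partial_2]$-module with generator $et^{-a}$. For $a\ge0$, both $V_0^{D_1}$ and $V_0^{D_2}$ meet it in a nonzero submodule, since they contain $e\partial_2^a$ and $e\partial_1^a$ respectively. Hence $\bV_*(M)$ has nonzero sections of every negative weight. Logarithmic operators have weights $\ge0$, so $\bV_*(M)$ is not finitely generated.
\end{remark*}

\section{Pushforward functor}\label{S:push}

\begin{proof}[Proof of Theorem \ref{T:push} for smooth $X$ and $Y$]
The statement is \'etale local on $Y$, so let $Y$ be a chart with boundary coordinates $y$. Put $\cL=\cM[\star\log D^X]$ and $K=f_\#\cL$. The functions $g=f^*y$ are invertible on $X\setminus D^X$, and $f^*\cE_k(y)=\cE_k(g)$. By \eqref{E:proj} and \eqref{E:compose}, and then by Lemma \ref{L:twist} and Proposition \ref{P:nc},
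\begin{align*}
\bigl(K\otimes\cE_k(y)\bigr)\Lot_{\tD_{(Y,D^Y)}}\tD_Y&\simeq f_+\Bigl(\bigl(\cL\otimes\cE_k(g)\bigr)\Lot_{\tD_{(X,D^X)}}\tD_X\Bigr)\\
&\simeq f_+\Bigl(\bigl(\cM\otimes\cE_k(g)\bigr)[\star D^X]\Bigr).
\end{align*}
By \eqref{E:saito}, each cohomology module of this complex is the $\star$-extension of a mixed Hodge module on $Y\setminus D^Y$. The case $k=1$ identifies $\cH^iK|_{Y\setminus D^Y}$ with $\cH^if^\circ_\star\cM$. Proposition \ref{P:recog} now applies.
\end{proof}

We pass to singular pairs by embedding them in affine space. The boundary of the target then has several components, so the case just proved is needed in full.

\begin{lemma}\label{L:vanish}
Let $\pi:(X',D')\to(X,D)$ be a toroidal resolution of a toroidal pair, and let $\cL'=\cM[\star\log D']$. Then $R^q\pi_*\cL'=0$ for $q>0$, and $\pi_\#\cL'=\pi_*\cL'$.
\end{lemma}
\begin{proof}
We have $\pi^*\tD_{(X,D)}=\tD_{(X',D')}$, so $\pi_\#=\bR\pi_*$. The vanishing is \'etale local. We may therefore assume that $X$ is affine and \'etale over an affine toric variety. Let $h_1,\dots,h_r$ be monomials generating the ring of that toric variety. Complete them to the coordinates of a closed embedding $\iota:X\to\mathbb A^N$, and let $H$ be the union of the first $r$ coordinate hyperplanes. Then $\iota^{-1}H=D$ as sets.

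Some $d$ of the forms $dh_a/h_a$ are a basis of $\Omega^1_X(\log D)$. So $\cT_{(X,D)}$ is a subbundle of $\iota^*\cT_{(\mathbb A^N,H)}$, with a complement spanned by the remaining $N-d$ standard logarithmic vector fields. The monomials in these vector fields are a basis of $\iota^*\tD_{(\mathbb A^N,H)}$ as a left $\tD_{(X,D)}$-module, as one checks modulo $z$. Hence $\cH^q(\iota\pi)_\#\cL'$ is, as a sheaf, a nonempty direct sum of shifted copies of $\iota_*R^q\pi_*\cL'$.

On the other hand, $\iota\pi$ is a proper morphism of smooth varieties, and $(\iota\pi)^\circ$ is a closed embedding. By the case of Theorem \ref{T:push} already proved, $\cH^q(\iota\pi)_\#\cL'=0$ for $q\ne0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:comp} and \ref{T:push}]
Fix a toroidal resolution $\pi$ of $(X,D)$ and put $\cL=\pi_*\cL'$. By Lemma \ref{L:vanish}, $\cL$ is exact in $\cM$ and $\Gr\cL=\pi_*\Gr\cL'$. This sheaf has no nonzero section supported on $D$. It is finitely generated over $\operatorname{Sym}\cT_{(X,D)}$, because $T^*_{(X',D')}=X'\times_XT^*_{(X,D)}$ is proper over $T^*_{(X,D)}$. So $\cL$ is coherent.

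Let $f$ be as in Theorem \ref{T:push}, with $D=D^X$, and fix a toroidal resolution $\rho:Y'\to Y$. Resolving the closure of the graph of $f^\circ$ in $X'\times_YY'$, we get a resolution $\sigma:(X'',D'')\to(X',D')$ and a proper morphism of pairs $h:X''\to Y'$ with $f\pi\sigma=\rho h$. Put $\cL''=\cM[\star\log D'']$. The smooth case gives $\sigma_\#\cL''=\cL'$. Hence
$$f_\#\cL\simeq f_\#\pi_\#\sigma_\#\cL''\simeq\bR\rho_*\,h_\#\cL''.$$
By the smooth case again, $\cH^ih_\#\cL''=(\cH^if^\circ_\star\cM)[\star\log D^{Y'}]$. These modules are $\rho_*$-acyclic by Lemma \ref{L:vanish}, and Theorem \ref{T:push} follows.

Taking $f$ to be the identity, with two different resolutions $\pi$ and $\rho$, shows that $\cL\subset j_*\cM$ does not depend on $\pi$. Taking the morphism $(X,D)\to(X,D_S)$ gives the last assertion of Theorem \ref{T:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for toroidal pairs]
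By Lemma \ref{L:vanish}, \eqref{E:compose} and Proposition \ref{P:nc},
$$\Sp_{(X,D)}\bigl(\cM[\star\log D]\bigr)\simeq\bR\pi_*\Sp_{(X',D')}\bigl(\cM[\star\log D']\bigr)\simeq\bR\pi_*\Sp_{X'}\bigl(\cM[\star D']\bigr).$$
Both isomorphisms are the identity on $U$. So (a) implies (b), (c), (d) and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:toric}]
There is a toric resolution of $X$ by a projective variety. By Lemma \ref{L:vanish} and the projection formula, we may assume that $X$ is smooth and projective. Choose an ample line bundle $A'$, and let
$$q:Z=\operatorname{Spec}_X\bigoplus_{a,b\ge0}A^a\otimes A'^b\to X.$$
This is a smooth toric variety. Since $A$ and $A'$ are globally generated, the toric morphism $Z\to\operatorname{Spec}\Gamma(Z,\mathscr O_Z)$ is proper. It is birational because $A'$ is ample. So it is a toroidal resolution of an affine toric variety.

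Let $\cN$ be the pullback of $\cM$ to the torus of $Z$. Over a toric affine open set $X_\tau$ we have $Z=X_\tau\times\mathbb A^2$, with monomial coordinates $w_1,w_2$, and $\cN=\cM\boxtimes\tw_{(\CC^*)^2}$. The Kashiwara--Malgrange filtration of an external product, along a divisor coming from one factor, is induced from that factor. Lemma \ref{L:test} therefore gives
$$\cN[*\log D^Z]=q^*\bigl(\cM[*\log D]\bigr)\,\frac{dw_1}{w_1}\wedge\frac{dw_2}{w_2}.$$
The relative form on the right is independent of $X_\tau$. By Lemma \ref{L:vanish}, the group $H^i(Z,q^*\cM[*\log D]_p)$ vanishes for $i>0$. The group in the statement is its summand with $(a,b)=(1,0)$.
\end{proof}

\section{Duality functor}\label{S:dual}

\begin{proof}[Proof of Theorem \ref{T:dual}]
Let $\bar\star$ be the symbol opposite to $\star$. Put $R=\tD_{(X,D)}$ and $\cL=\cM[\star\log D]$.

Suppose first that $X$ is smooth. The complex $K=\bD_{(X,D)}\cL$ is bounded with coherent cohomology, and $K|_U=\cM'$. Work on a chart. Taking the coefficient of $(s_1\cdots s_n)^{k-1}$ in a product is a perfect horizontal pairing between $\cE_k(x)$ and $\cE_k(x^{-1})$. So $\cE_k(x)^\vee$ is $\cE_k(x^{-1})$, up to a shift of the grading. By \eqref{E:proj} and \eqref{E:dualind}, and then by Lemma \ref{L:twist} and Proposition \ref{P:nc},
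\begin{align*}
\bigl(K\otimes\cE_k(x)\bigr)\Lot_R\tD_X&\simeq\bD_X\Bigl(\bigl(\cL\otimes\cE_k(x)^\vee\bigr)\Lot_R\tD_X\Bigr)\\
&\simeq\bD_X\Bigl(\bigl(\cM\otimes\cE_k(x)^\vee\bigr)[\star D]\Bigr).
\end{align*}
By (S4) and \eqref{E:saito}, this is the $\bar\star$-extension of a mixed Hodge module, placed in cohomological degree $0$. Proposition \ref{P:recog} gives $\cH^iK=0$ for $i\neq0$ and $\cH^0K=\cM'[\bar\star\log D]$. The identification is given by restriction to $U$, so it is global.

In general, let $\pi$ be a toroidal resolution and put $R'=\tD_{(X',D')}=\pi^*R$. Since $X$ has rational singularities, $\bR\pi_*(\tw_{X'}\otimes R')=\tw_X\otimes R$. This respects both right module structures, as can be checked on $U$. For a coherent $R'$-module $G$ we thus get a natural morphism
\begin{equation}\label{E:trace}
\bR\pi_*\bD_{(X',D')}G\to\bD_{(X,D)}\bR\pi_*G .
\end{equation}
If $G=\mathcal F\otimes_{\mathscr O_{X'}}R'$ with $\mathcal F$ coherent, then \eqref{E:trace} is the Grothendieck duality isomorphism
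$$\bR\pi_*\RHom(\mathcal F,\omega_{X'}[d])\simeq\RHom(\bR\pi_*\mathcal F,\omega_X[d])$$
tensored with the locally free $\mathscr O_X$-module $R$. Every coherent $G$ has a left resolution by finite sums of such modules, with shifted gradings. Both sides of \eqref{E:trace} send complexes in cohomological degrees $\le-a$ to complexes in cohomological degrees $\ge a-2d$. Truncating the resolution, we conclude that \eqref{E:trace} is always an isomorphism. Take $G=\cM[\star\log D']$. The smooth case and Lemma \ref{L:vanish} give $\bD_{(X,D)}\cL\simeq\cM'[\bar\star\log D]$.

Finally put $S=\operatorname{Sym}\cT_{(X,D)}$. Neither $\cL$ nor its dual has $z$-torsion. Reducing a local free resolution of $\cL$ modulo $z$, we find that $\mathcal Ext^i_S(\Gr\cL,\omega_X\otimes S)=0$ for $i\ne d$. Locally, $\omega_X\otimes S$ is the canonical module of the Cohen--Macaulay variety $T^*_{(X,D)}$. So $\Gr\cL$ is Cohen--Macaulay. It has no nonzero section supported over $D$, which gives the description of its support.
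\end{proof}

\section{Necessity of the toroidal condition}\label{S:converse}
Let $(X,D)$ be any pair. Put $\cT=\cT_{(X,D)}$ and fix a resolution $\pi:(X',D')\to(X,D)$. Bergner's theorem \cite[Theorem 1.4(b)]{Ber} says that if $(X,D)$ is log canonical and $\cT$ is locally free, then $(X,D)$ is toroidal. It is stated with analytic neighborhoods, and the \'etale version follows by Artin approximation \cite{Art}. We show that each of (b), (c) and (d) implies these two hypotheses. Clearly (b) implies (d).

\begin{proof}[Proof that {\rm(d)} implies {\rm(a)}]
We normalize $\tw_U$ to be generated in degree $0$. Let $\cL\subset j_*\tw_U$ satisfy the $*$-comparison, so that
$$\Sp_{(X,D)}(\cL)\simeq\bR\pi_*\Sp_{(X',D')}\bigl(\tw_{X'}(D')\bigr).$$
The isomorphism is the identity on $U$. Its part of degree $0$ therefore gives an equality $\cL_0=\pi_*\omega_{X'}(D')$ of subsheaves of $j_*\omega_U$.

In degree $d$, the right side is $\bR\pi_*\Omega^\bullet_{X'}(\log D')[d]$, and the constant function $1$ is a section of its $\cH^{-d}$. By \eqref{E:Sp}, $1$ then lies in the image of the contraction $\cL_0\otimes\wedge^d\cT\to j_*\mathscr O_U$. The contraction takes values in $\mathscr O_X$, since this can be checked in codimension one. So near any point there are $\eta\in\cL_0$ and $\xi_1,\dots,\xi_d\in\cT$ such that $\eta(\xi_1,\dots,\xi_d)$ is a unit.

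On the locus where $X$ and $D$ are smooth, it follows that the $\xi_i$ are a basis of $\cT$ and that $\eta$ generates $\omega_X(D)$. The complement of this locus has codimension at least two, so by reflexivity both statements hold near the given point. Thus $\cT$ is locally free and $K_X+D$ is Cartier. The generator $\eta$ pulls back to a section of $\omega_{X'}(D')$, so the pair is log canonical.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
The argument works for either symbol $\star$. Let $\gamma:C\to X$ be a finite morphism from a smooth connected curve whose image meets $U$. Put $E=\gamma^{-1}(D)_{\mathrm{red}}$ and $\cM=\gamma^\circ_+\tw_{C\setminus E}$. Let $\mathcal A=\omega_C(E)$ if $\star=*$, and $\mathcal A=\omega_C$ if $\star={!}$. Since $\gamma$ lifts to $X'$, formulas \eqref{E:saito} and \eqref{E:compose} and the comparison on $C$ give
$$\Sp_X\bigl(\cM[\star D]\bigr)\simeq\gamma_*\bigl[\widetilde{\mathcal A}\otimes\tT_{(C,E)}\to\widetilde{\mathcal A}\bigr].$$
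Over $U$, the map from right to left is induced by $d\gamma$.

Let $\cL$ be a lattice of $\cM$ satisfying the $\star$-comparison. In degree $0$ we get $\cL_0=\gamma_*\mathcal A$, so that $\cL_0\otimes\cT=\gamma_*(\mathcal A\otimes\gamma^*\cT)$. Taking $\cH^{-1}$ of the cone of $z$, from degree $0$ to degree $1$, we get an isomorphism of sheaves
\begin{equation}\label{E:curve}
\gamma_*\bigl(\mathcal A\otimes\cT_{(C,E)}\bigr)\simeq\ker\Bigl(\gamma_*(\mathcal A\otimes\gamma^*\cT)\to\cL_1/z\cL_0\Bigr),
\end{equation}
which is induced by $d\gamma$ over $U$.

A section of $\gamma_*(\mathcal A\otimes\gamma^*\cT)$ supported on $D$ maps to zero in $\cL_1\subset j_*\cM_1$. So it lies in the kernel in \eqref{E:curve}, and it vanishes because the left side has no such sections. Hence $\gamma^*\cT$ is torsion free, and so locally free of rank $d$. Every point of $X$ lies on such a curve. Thus all fibers of $\cT$ have dimension $d$, and $\cT$ is locally free.

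By \eqref{E:curve}, $d\gamma$ maps $\cT_{(C,E)}$ into $\gamma^*\cT$. So a local section $\eta$ of $\cT^\vee$ has at most simple poles on every such curve. We claim that $\pi^*\eta$ is logarithmic along $D'$. Near a general point of a component of $D'$, take coordinates $t,y_2,\dots,y_d$ centered at that point, with $D'=\{t=0\}$. If the claim fails along this component, then
$$\pi^*\eta=t^{-m}\Bigl(a\,\frac{dt}t+\sum_ib_i\,dy_i\Bigr),\qquad m\ge1,$$
where $a$ and the $b_i$ are regular and not all divisible by $t$. If $t\nmid a$, then $\eta$ has a pole of order $m+1$ on the curve $y=0$. If $t\mid a$, we may assume that $b_2(0)\neq0$. Then $\eta$ has a pole of order $2m$ on the curve $t=y_2^2$, $y_3=\dots=y_d=0$. Either curve extends to a finite morphism $\gamma$ as above, so we have a contradiction, and the claim holds.

The wedge product of a local basis of $\cT^\vee$ generates $\omega_X(D)$. By the claim it pulls back to a section of $\omega_{X'}(D')$. Thus $(X,D)$ is log canonical, and the proof of Theorem \ref{T:main} is complete.
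\end{proof}

\begin{remark*}
The second proof uses only the last two terms of the Spencer complex. So the equivalence of (a), (b) and (c) is unchanged if the sheaves $\wedge^q\cT$ are replaced by their reflexive hulls.
\end{remark*}

\begin{thebibliography}{KKMS73}
\bibitem[Art69]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.
\bibitem[Bei87]{Bei} A. Beilinson, \emph{How to glue perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 42--51.
\bibitem[Ber17]{Ber} H. Bergner, \emph{On the Lipman--Zariski conjecture for logarithmic vector fields on log canonical pairs}, arXiv:1712.04052.
\bibitem[CNM96]{CNM} F. Castro-Jim\'enez, L. Narv\'aez-Macarro and D. Mond, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3037--3049.
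\bibitem[DV23]{DV} D. Davis and K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.
\bibitem[DY25]{DY25} D. Davis and R. Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.
\bibitem[DY26]{DY26} D. Davis and R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.
\bibitem[Del70]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[KKMS73]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[KT18]{KT} C. Koppensteiner and M. Talpo, \emph{Holonomic and perverse logarithmic D-modules}, arXiv:1802.00732.
\bibitem[Niz06]{Niz} W. Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. \textbf{15} (2006), 1--29.
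\bibitem[Sab87]{Sab} C. Sabbah, \emph{Proximit\'e \'evanescente I}, Compositio Math. \textbf{62} (1987), 283--328.
\bibitem[SS]{SS} C. Sabbah and C. Schnell, \emph{The MHM project}, book in preparation.
\bibitem[Sa88]{Sa88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.
\bibitem[Sa90]{Sa90} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.
\bibitem[Wei17]{Wei} C. Wei, \emph{Logarithmic comparison with smooth boundary divisor in mixed Hodge modules}, arXiv:1710.07407.
\bibitem[WZ21]{WZ} L. Wu and P. Zhou, \emph{Log $\mathscr D$-modules and index theorems}, Forum Math. Sigma \textbf{9} (2021).
\end{thebibliography}
\end{document}
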